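\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\tr}{\mathrm{tr}}
\begin{document}
\title{Renormalizable Supersymmetric Gauge Field Theories \\
With Massive Gauge Fields And No Higgs Multiplet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
PACS Numbers: 11.30.Pb, 12.60.Jv, 11.15.-q, 11.15.Ex \\
Keywords: supersymmetry, massive gauge field, anomaly, prehomogeneous vector space
\vskip 0.3in

\noindent
[Abstract] Wu's supersymmetric $U(1)$ model has a strict (unbroken) gauge symmetry and a
massive gauge field, but no Higgs multiplet. We determine the gauge sectors of all
renormalizable $N=1$ models of this kind, for an arbitrary compact gauge group. Apart from
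Abelian mass terms, they correspond exactly to the regular prehomogeneous vector spaces, and
each has an anomaly-free realization. If the space has dimension $d$ and no matter multiplet
is massless, anomaly cancellation requires at least $2d$ matter multiplets. For every strict
gauge group this bound is attained by a model with two vector superfields and two matter
superfields. Massive adjoint partners of the massless gauge fields can be obtained by
repeating the gauge group only when its simple factors are of type $SU(N)$.
\vskip 0.3in

Gauge fields are usually made massive by adding Higgs multiplets. Wu [1] wrote down a
supersymmetric $U(1)$ model that needs none. It has two vector superfields, and a mass term
for a gauge-invariant combination of them. This is a form of the Abelian Stueckelberg
mechanism, which is renormalizable [3] and has been much studied since [4,5]. The non-Abelian
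version, proposed without supersymmetry in [2], is harder. Supersymmetric non-Abelian
Stueckelberg actions exist [6], but the renormalizable variant [7] relies on a transversality
constraint, and its non-supersymmetric counterpart is not perturbatively unitary. Indeed, a
theory of massive vector bosons that is unitary at tree level must be a spontaneously broken
gauge theory, up to Abelian mass terms [8]. Fayet observed that in supersymmetry the Higgs
boson can be the scalar partner of the massive gauge field itself [9,10]. In his Abelian
models [9], and in the Higgs vacuum of the $U(N)$ theory with $N$ flavours [11], no separate
Higgs multiplet is left. In the supersymmetric electroweak theory one is left [10]. These are
individual examples. In this paper we find the necessary and sufficient condition for no Higgs
multiplet to be left, and a sharp lower bound on the matter that such a model must contain. To
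our knowledge neither was known. The results are labelled (A)--(F).

We use the superspace conventions of [12]. A term $\mu^2V^2$ in the $d^4\theta$ integral gives
the mass $\mu$ to a vector field, a Dirac spinor and a real scalar, which together form a
massive vector multiplet. One point of [1] should be corrected here. The massive combination
of vector superfields in [1] is gauge invariant, so the Wess--Zumino gauge cannot be imposed
on it. Its lower components are physical, and its gaugino has the mass $\mu$, not zero.

Let $G$ be a compact connected group. Let $t_a$ be Hermitian generators, orthonormal with
respect to the gauge kinetic term, so that the gauge couplings are contained in them. Then
$$
[t_a,t_b]=if_{abc}t_c
\eqno{(1)}
$$
with $f_{abc}$ real and totally antisymmetric. The real and complex spans of the $t_a$ are
denoted by $\g$ and $\g_\CC$, the semisimple part of $\g$ by $\g'$, and the complexified group
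by $G_\CC$. The vector superfield is $V=V^at_a$. The chiral superfield $\Phi$ takes values in
a unitary representation $E$ with generators $T_a$. Abelian mass terms are described by $s$
chiral Stueckelberg superfields $B$ and by vectors $\kappa_a$ that span $\RR^s$. The
Fayet--Iliopoulos constants are $\xi_a$. For $x=x^at_a$ we write $T(x)=x^aT_a$, and similarly
for other objects with an index $a$. Gauge invariance requires
$$
\kappa(x)=0,\qquad \xi(x)=0\qquad (x\in\g').
\eqno{(2)}
$$

The action is
$$
\begin{array}{rcl}
S&=&S_{YM}+\displaystyle\int d^4x\,d^4\theta\,\Big\{\Phi^\dagger e^{2T(V)}\Phi
+\tfrac12\big(B+B^\dagger+2\kappa(V)\big)^2-2\xi(V)\\[2mm]
&&\qquad\qquad+\,P(\Phi)\,\delta^2(\overline\theta)+P(\Phi)^\dagger\,\delta^2(\theta)\Big\},
\end{array}
\eqno{(3)}
$$
where $S_{YM}$ is the super Yang--Mills action and $P$ is an invariant polynomial of degree at
most three. It is invariant under
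$$
\Phi\to e^{-iT(\Lambda)}\Phi,\qquad B\to B-i\kappa(\Lambda),\qquad
e^{2V}\to e^{-i\Lambda^\dagger}e^{2V}e^{i\Lambda},
\eqno{(4)}
$$
with $\Lambda$ chiral. We call a model {\it renormalizable} if it is (3) or a gauge-fixed form
of (3). This is the general power-counting renormalizable supersymmetric gauge theory,
together with the Abelian mass terms allowed by [8]. The model of [1] is the case
$G=U(1)^2$, $s=1$, $\kappa=\mu(\cos\alpha,\sin\alpha)/\sqrt2$, $\xi=0$, in the gauge $B=0$,
with the sign of the mass term adapted to our conventions.

We expand about a supersymmetric vacuum $\langle\Phi\rangle=v$. All masses and couplings below
are those of the tree level. A constant shift of $B$ only changes $\xi$, so we take
$\langle B\rangle=0$. A constant shift of the $G$-singlets in $\Phi$ only changes $P$, so we
take $v$ orthogonal to all $G$-singlets. The auxiliary fields vanish when
$$
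v^\dagger T_av=\xi_a,\qquad \partial P(v)=0 .
\eqno{(5)}
$$
Gauge transformations move the vacuum in the directions
$$
u_a=(T_av,\kappa_a)\in E\oplus\CC^s ,
\eqno{(6)}
$$
whose complex span we call $U$. From (1), (2) and (5),
$$
v^\dagger[T_a,T_b]v=if_{abc}\xi_c=0 .
\eqno{(7)}
$$
So the matrices $v^\dagger T_aT_bv$ and $u_a^\dagger u_b$ are real and symmetric. It follows
that for $x,y\in\g$,
$$
|T(x+iy)v|^2=|T(x)v|^2+|T(y)v|^2,\qquad |u(x+iy)|^2=|u(x)|^2+|u(y)|^2 .
\eqno{(8)}
$$
Define the subalgebras
$$
\h_0=\{x\in\g:\ T(x)v=0\},\qquad \h=\{x\in\h_0:\ \kappa(x)=0\}.
\eqno{(9)}
$$
The algebra $\h$ generates the strict gauge symmetry. By (8), the kernels of $x\mapsto T(x)v$
and $x\mapsto u(x)$ on $\g_\CC$ are the complexifications of $\h_0$ and $\h$. In particular
$\dim_\CC U=\dim\g-\dim\h$.

In the unitary gauge, $(\Phi,B)=(v,0)+\eta$ with $\eta$ orthogonal to $U$. The components of
$\eta$ are the physical chiral multiplets. The mixing between $\eta$ and $V$ vanishes, and the
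first three terms in the braces of (3) give
$$
2u_a^\dagger u_b\,V^aV^b+\eta^\dagger\eta
+2\big[\eta^\dagger(T_aT_bv,0)+{\rm h.c.}\big]V^aV^b+\cdots ,
\eqno{(10)}
$$
where the dots stand for the other interactions. Thus the number of massive vector multiplets
is $\dim U$. The third term contains the coupling of one scalar to two gauge fields, which is
the characteristic coupling of a Higgs particle. We call the vacuum {\it Higgs-free} if this
term vanishes for every physical chiral multiplet, as it does in [1]. This means that
$(\{T_a,T_b\}v,0)\in U$. By (2), $([T_a,T_b]v,0)=if_{abc}u_c$ always lies in $U$. Hence the
vacuum is Higgs-free exactly when
$$
(T_aT_bv,0)\in U\qquad\mbox{for all }a,b .
\eqno{(11)}
$$

Let us solve (11). Let $L\subset E$ be the complex span of the $T_av$, and put $d=\dim L$.
Projecting (11) to $E$ shows that $L$ is $G$-invariant. Its orthogonal complement $R$ is then
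invariant too. If $v_R$ is the component of $v$ in $R$, then $T_av_R$ lies in both $L$ and
$R$, and so vanishes. Thus $v_R$ is a singlet, and $|v_R|^2=v_R^\dagger v=0$. Therefore $v$ is
a linear combination of the $T_bv$. Now (11) gives $(T_av,0)\in U$, and subtracting this from
$u_a$ gives $(0,\kappa_a)\in U$. We have shown that
$$
v\in L,\qquad E=L\oplus R,\qquad U=L\oplus\CC^s .
\eqno{(12)}
$$
By (8), the last equality is equivalent to $\kappa(\h_0)=\RR^s$. Conversely, if $L$ is
invariant and $\kappa(\h_0)=\RR^s$, then $U=L\oplus\CC^s$ and (11) holds.

A representation of $G_\CC$ is called a {\it prehomogeneous vector space} if it has an open
orbit. For a reductive group such as $G_\CC$, the space is {\it regular} exactly when the
stabilizer of a point of that orbit is reductive [13,14]. In our case the tangent space to the
orbit $G_\CC v$ is all of $L$, so the orbit is open in $L$. The stabilizer is reductive,
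because by (8) its identity component is the complexification of a compact group. So we have:

\medskip\noindent
{\bf (A)} {\it A supersymmetric vacuum of (3) is Higgs-free if and only if
$\kappa(\h_0)=\RR^s$ and $v$ lies in the open orbit of a subrepresentation $L\subset E$ that
is zero or a regular prehomogeneous vector space. There are then $d+s$ massive vector
multiplets, and the physical chiral multiplets form the representation $R=L^\perp$ of $G$.}
\medskip

We call $R$ the matter, and put $r=\dim R$. If $d=0$, all gauge boson masses come from Abelian
mass terms, as in [1]. If any generator of $\g'$ is broken, then $d>0$. The step from (7) to a
reductive stabilizer is known in the geometry of homogeneous Lagrangian submanifolds, where
prehomogeneous spaces also appear [15].

Now we turn to the anomalies. The gauginos and the fermions in $B$ do not contribute to them.
We call the model {\it anomaly-free} if
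$$
\tr_E\,T(x)^3=0,\qquad \tr_E\,T(x)=0\qquad(x\in\g).
\eqno{(13)}
$$
The first condition cancels the gauge anomaly. The second cancels the mixed gravitational
anomaly, and also the quadratic divergence of $\xi$ [16].

In a Higgs-free vacuum, (12) gives $(v,0)=u(c)$ for some $c\in\g_\CC$. The numbers
$u_a^\dagger u(c)=\xi_a$ are real, and so is the matrix $u_a^\dagger u_b$. Hence
$u({\rm Im}\,c)=0$, and we may take $c$ real. This gives a Hermitian gauge generator
$$
X=T(c),\qquad Xv=v,\qquad \kappa(c)=0 .
\eqno{(14)}
$$
It need not commute with the other generators. Put $Ay=[c,y]$ for $y\in\g_\CC$. Then
$$
X\,T(y)v=T([c,y])v+T(y)Xv=T(y+Ay)\,v .
\eqno{(15)}
$$
By (15), $A$ preserves the complexification of $\h_0$. By (1), the matrix of $A$ is imaginary
and antisymmetric, hence Hermitian. So $A$ also preserves $\m_\CC$, where $\m$ is the
orthogonal complement of $\h_0$ in $\g$. In a real orthonormal basis of $\m$ it is again
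imaginary and antisymmetric. Therefore $\tr_\m A=\tr_\m A^3=0$ and $\tr_\m A^2\ge0$. The map
$y\mapsto T(y)v$ is an isomorphism of $\m_\CC$ onto $L$, and by (15) it carries $1+A$ into
$X$. It follows that
$$
\tr_LX=d,\qquad \tr_LX^3=d+3\,\tr_\m A^2\ \ge\ d .
\eqno{(16)}
$$
So the absorbed fields are anomalous whenever $d>0$. A Green--Schwarz coupling of $B$ to the
gauge fields cannot cancel this anomaly, because $\kappa(c)=0$. Only the matter can cancel it.

\medskip\noindent
{\bf (B)} {\it In a Higgs-free vacuum of a model with no gauge anomaly, $\tr_RX^3\le-d$. In
particular, if the matter is absent, or is a self-conjugate representation of $G$ as in
{\rm[1]}, then $d=0$, and Abelian mass terms are the only possibility.}
\medskip

Next we find how much matter is needed when $d>0$. Let $M(t)$ be the matrix of second
derivatives of $P$ along $R$ at the point $tv$. Since $P$ has degree at most three,
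$$
M(t)=M_0+tM_1 .
\eqno{(17)}
$$
Here $M_0$ is the bare mass matrix, $M_1$ comes from the Yukawa couplings, and $M(1)$ is the
mass matrix of the matter. The polynomial $P$ is invariant under $G_\CC$, and in particular
under $t^X=e^{X\ln t}$ for $t>0$. By (14), $P(tv+t^X\eta)=P(v+\eta)$ for $\eta\in R$.
Differentiating twice with respect to $\eta$, we get on $R$
$$
(t^X)^{\rm T}\,M(t)\,t^X=M(1).
\eqno{(18)}
$$
By (13) and (16), $\tr_RX=-d$. So the determinant of (18) gives the sum rule
$$
\det(M_0+tM_1)=t^{2d}\,\det(M_0+M_1).
\eqno{(19)}
$$
The left side is a polynomial in $t$ of degree at most ${\rm rank}\,M_1$, and its coefficient
of $t^r$ is $\det M_1$. If no matter multiplet is massless, the right side has degree exactly
$2d$. This proves:

\medskip\noindent
{\bf (C)} {\it In a Higgs-free vacuum of an anomaly-free model with no massless matter
multiplet,}
$$
r\ \ge\ {\rm rank}\,M_1\ \ge\ 2d .
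\eqno{(20)}
$$
{\it The equality $r=2d$ holds if and only if the Yukawa couplings alone make all the matter
massive.}
\medskip

The idea of relating determinants of mass matrices to anomalies is familiar from models of
Yukawa textures [17]. It is also classical that a regular prehomogeneous space of dimension
$d$ has a relative invariant of degree $2d$ [13]. The mass determinant realizes this
invariant.

For $s=0$, the derivation of (14)--(20) uses only that $v$ lies in the span $L$ of the $T_av$.
The invariance of $L$ under $G$ is not needed, since (15) already shows that $X$ preserves $L$
and hence $L^\perp$. So (20) also holds under the weaker assumption that no physical chiral
multiplet has a vacuum expectation value.

We now show that every regular prehomogeneous space $L\ne0$ of $G_\CC$ occurs in an
anomaly-free model. We use the known fact that the complement of the open orbit of such a
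space is the zero set of a non-constant polynomial $\Delta$, which $G_\CC$ multiplies by a
character [13,14]. Thus $\Delta$ is invariant under $\g'_\CC$. Following the standard method
of [18], choose a vector $v$ of least norm in the closed set $\Delta=1$. It lies in the open
orbit. For $x\in\g'$, the function $|e^{\tau T(x)}v|^2$ is least at $\tau=0$, so
$v^\dagger T(x)v=0$. Hence the constants $\xi_a=v^\dagger T_av$ satisfy (2). Take $s=0$ and
$$
\Phi=(\Sigma,\widetilde\Sigma,\Psi)\in L\oplus L^*\oplus\g_\CC,\qquad
P=y\,\widetilde\Sigma\,T(\Psi)\Sigma+\tfrac12m\,\Psi^a\Psi^a ,
\eqno{(21)}
$$
with non-zero constants $y$ and $m$. This is the field content of an $N=2$ gauge theory, with
a mass for the adjoint superfield. The representation is real, so (13) holds. The point
$(v,0,0)$ solves (5), and it is Higgs-free by (A). The first term of $P$ pairs
$\widetilde\Sigma$ non-degenerately with the components of $\Psi$ in $\m_\CC$. The other
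components of $\Psi$ have the mass $m$. So $M(1)$ is invertible.

\medskip\noindent
{\bf (D)} {\it Every regular prehomogeneous vector space is the space $L$ of a renormalizable,
anomaly-free, Higgs-free model with $r=2d+\dim\h$ matter multiplets, all of them massive.}
\medskip

Together, (A) and (D) turn the tables of regular prehomogeneous spaces into complete lists of
gauge sectors. For irreducible $L$ there are 29 types, up to the castling transformations of
Sato and Kimura [13]. Examples are $U(N)\to SO(N)$ with the symmetric tensor, $U(7)\to G_2$
with the ${\bf35}$, $U(1)\times E_6\to F_4$ with the ${\bf27}$, and $U(1)\times E_7\to E_6$
with the ${\bf56}$. Tables for reducible $L$, including the case of simple $\g'$, are
collected in [19]. We know of no table that covers all reducible $L$.

The bound (20) can be reached for any strict gauge group. Let $H$ be a compact connected
group, and let $\rho$ be any unitary representation of $H$, of dimension $N$. Take
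$G=U(N)\times H$. Write the two vector superfields as $N\times N$ matrices,
${\bf V}_1=g_1V_1^a\tau_a$ and ${\bf V}_2=g_2V_2^b\rho_b$. Here $\tau_a$ are the generators of
$U(N)$, with $\tr\,\tau_a\tau_b=\frac12\delta_{ab}$, and $\rho_b$ are the generators of
$\rho$. Introduce three $N\times N$ chiral superfields that transform as
$$
\Sigma\to e^{-i\Lambda_1}\Sigma\,e^{i\Lambda_2},\qquad
\Phi_1\to e^{-i\Lambda_1}\Phi_1e^{i\Lambda_1},\qquad
\Phi_2\to e^{-i\Lambda_2}\Phi_2\,e^{i\Lambda_1}.
\eqno{(22)}
$$
In (3), choose $s=0$, $f>0$, $y\ne0$ and
$$
P=y\,\tr(\Phi_2\Phi_1\Sigma),\qquad \xi(V)=f^2\,\tr({\bf V}_1-{\bf V}_2).
\eqno{(23)}
$$
This is the $U(N)$ theory with $N$ flavours [11], with a subgroup of the flavour group gauged.
The superfield $\Phi_2$ is conjugate to $\Sigma$, and $\Phi_1$ is in a real representation, so
the model is anomaly-free. The point $\Sigma=f\cdot{\bf1}$, $\Phi_1=\Phi_2=0$ solves (5). The
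space $L$ consists of all matrices $\Sigma$, so the vacuum is Higgs-free with $d=N^2$. In the
gauge $\Sigma=f\cdot{\bf1}$, with $m=yf$, the action becomes
$$
\begin{array}{rcl}
S&=&S_{YM}+\displaystyle\int d^4x\,d^4\theta\;\tr\Big\{
f^2\big(e^{2{\bf V}_1}e^{-2{\bf V}_2}-2{\bf V}_1+2{\bf V}_2\big)\\[2mm]
&&\qquad+\,\Phi_1^\dagger e^{2{\bf V}_1}\Phi_1e^{-2{\bf V}_1}
+\Phi_2^\dagger e^{2{\bf V}_2}\Phi_2\,e^{-2{\bf V}_1}
+\big(m\,\Phi_1\Phi_2\,\delta^2(\overline\theta)+{\rm h.c.}\big)\Big\}.
\end{array}
\eqno{(24)}
$$
Like the action of [1], it contains only two vector superfields and two matter superfields of
mass $m$. It is invariant under the local transformations with $\Lambda_1=\Lambda_2$, which
form the group $H$. For $H=U(N)$ and $\rho_a=\tau_a$, the quadratic part of the term with
$f^2$ is
$$
\mu^2\sum_a(\cos\alpha\,V_1^a+\sin\alpha\,V_2^a)^2,\qquad
\mu^2=f^2(g_1^2+g_2^2),\qquad \tan\alpha=-g_2/g_1 .
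\eqno{(25)}
$$
This is the mass term of [1], once for each generator. We have set some couplings equal only
to shorten the formulas. Renormalization requires general invariant kinetic terms, which do
not change the counting.

\medskip\noindent
{\bf (E)} {\it For every compact connected $H$ and every $N$-dimensional unitary
representation $\rho$, the model (24) is supersymmetric, renormalizable, anomaly-free and
Higgs-free, and has the strict gauge group $H$. It has $d=N^2$ massive vector multiplets in
$\rho\otimes\rho^*$ and exactly $2d$ matter multiplets, all massive. So the bound (20) cannot
be improved.}
\medskip

For the group $H=U(1)$ of [1], a representation with charges $q_1,\dots,q_N$ gives massive
gauge fields with charges $q_i-q_j$, whereas the massive field of [1] is neutral. The
assumption in (C) that the matter is massive cannot be dropped: deleting $\Phi_1$ leaves an
anomaly-free, Higgs-free model with $d$ massless matter multiplets.

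Equality in (20) does not require a self-conjugate $E$. Take $G=Spin(8)\times U(1)$,
$L={\bf8}_v$ and $R={\bf8}_s\oplus{\bf8}_c$, with $U(1)$ charges $1$, $0$ and $-1$
respectively. Let $P$ be the invariant trilinear coupling of the three fields. The three
representations of $Spin(8)$ are real and have the same index, so (13) holds. A real vector
$v\ne0$ in $L$ solves (5) for a suitable $\xi$, and leaves $Spin(7)$ unbroken. Clifford
multiplication by $v$ is invertible, so all the matter is massive. Here $d=8$ and $r=16$.

Finally, consider the non-Abelian scheme of [2], in which the gauge group is repeated and one
combination of the gauge fields stays massless. We allow any semisimple algebra $\kk$, any
number $p\ge2$ of copies, and any additional Abelian gauge fields. So let $\g'$ be the sum of
$p$ copies of $\kk$, and let the semisimple part of $\h$ be the diagonal $\kk$. Suppose that
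the vacuum is Higgs-free. By (2) and (9), $\h_0$ and $\h$ have the same semisimple part. The
isomorphism of $\m_\CC$ onto $L$ commutes with $\h_0$. Hence, under the diagonal $\kk$,
$$
L\simeq(p-1)\,\kk_\CC\oplus\mbox{singlets}.
\eqno{(26)}
$$

Decompose $L$ into irreducible representations $L_j$ of $G$, and let $v_j$ be the component of
$v$ in $L_j$. The vectors $T_av_j$ span $L_j$, so $v_j\ne0$. Thus every $L_j$ contains a
singlet of the diagonal $\kk$. As a representation of $\g'$, $L_j$ is a tensor product of $p$
irreducible representations of $\kk$, with highest weights $\lambda_1,\dots,\lambda_p$. Under
the diagonal $\kk$ it contains the representation with highest weight
$\lambda_1+\dots+\lambda_p$. If $\g'$ acts non-trivially on $L_j$, then by (26) this sum is
the highest root of a simple factor of $\kk$. At least two of the $\lambda_i$ are non-zero,
since otherwise $L_j$ would be an adjoint representation, which contains no singlet. So the
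highest root is not a fundamental weight.

In terms of the fundamental weights $\omega_i$, this leaves two cases. They are $su(N)$, with
highest root $\omega_1+\omega_{N-1}$, and $sp(N)$ with $N\ge2$, with highest root $2\omega_1$.
In the second case $L_j$ is the product of two defining representations. It contains the
traceless antisymmetric tensor, which (26) forbids. In the first case
$L_j={\bf N}\otimes\overline{\bf N}$, which is one adjoint and one singlet. By (26), the
adjoint of each simple factor of $\kk$ must occur $p-1$ times. So each simple factor is some
$su(N_i)$, and it accounts for $p-1$ summands of dimension $N_i^2$.

Conversely, for each $i$ take the group $U(N_i)^p$, and join each pair of consecutive factors
by a copy of (22) and (23). For $x_1,\dots,x_p$ in the complexified algebras of the factors,
the differences $x_k-x_{k+1}$ are arbitrary matrices. So all the superfields $\Sigma$ are
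absorbed, and the vacuum is Higgs-free. The diagonal group is unbroken, and each link is
anomaly-free and has $2N_i^2$ massive matter multiplets. Combining this with (C), we obtain:

\medskip\noindent
{\bf (F)} {\it A renormalizable Higgs-free model in which $p\ge2$ copies of $\kk$ are broken
to the diagonal exists if and only if $\kk=\bigoplus_isu(N_i)$. Every such model obeys the
first of the inequalities}
$$
d\ \ge\ (p-1)\sum_iN_i^2,\qquad r\ \ge\ 2(p-1)\sum_iN_i^2 ,
\eqno{(27)}
$$
{\it and it obeys the second if it is anomaly-free and has no massless matter. Both bounds are
attained in one model.}
\medskip

In particular, the $SU(N)$ model of [2], with its $N^2-1$ massive gauge fields, has no
renormalizable Higgs-free supersymmetric version. One more massive gauge field, a singlet, is
necessary and sufficient. For the exceptional groups, for $Sp(N)$ with $N\ge2$ and for $SO(N)$
with $N\ge7$, no number of additional Abelian gauge fields is enough.

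To summarize, strict gauge symmetry, supersymmetry and massive gauge fields can coexist in a
renormalizable, anomaly-free model with no Higgs multiplet, for every compact connected strict
gauge group. This agrees with [8], because the scalars inside the massive vector multiplets
act as Higgs bosons. Going beyond the Abelian mass terms of [1] has two costs. First, (5) and
(14) give $\xi(c)=|v|^2>0$, so there must be a $U(1)$ factor with charged fields, and its
coupling is not asymptotically free. Second, matter must be present, and if it is all massive
there must be at least two matter multiplets for each of the $d$ massive gauge fields that
come from $L$.

\section*{Reference:}
\begin{description}
\item[{[1]}] Ning Wu, Supersymmetric $U(1)$ Gauge Field Theory With Massive Gauge Field,
arXiv preprint (March 1998)
\item[{[2]}] Ning Wu, Gauge Field Model With Massive Gauge Bosons, hep-ph/9802236
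\item[{[3]}] R.Delbourgo, J. Phys. {\bf G1} (1975) 800
\item[{[4]}] B.K\"ors and P.Nath, JHEP {\bf 0412} (2004) 005
\item[{[5]}] M.A.L.Capri, D.R.Granado, I.F.Justo and L.S.S.Mendes, arXiv:2506.17021
\item[{[6]}] H.Nishino and S.Rajpoot, arXiv:1304.3482
\item[{[7]}] M.A.L.Capri et al., arXiv:1803.03077
\item[{[8]}] J.M.Cornwall, D.N.Levin and G.Tiktopoulos, Phys. Rev. {\bf D10} (1974) 1145
\item[{[9]}] P.Fayet, Nuovo Cim. {\bf A31} (1976) 626; Nucl. Phys. {\bf B113} (1976) 135
\item[{[10]}] P.Fayet, arXiv:1403.5951; arXiv:1406.0093
\item[{[11]}] M.Eto, Y.Isozumi, M.Nitta, K.Ohashi and N.Sakai, hep-th/0602170, Sec.~2, and
references therein
\item[{[12]}] J.Wess and J.Bagger, Supersymmetry and Supergravity, 2nd ed. (Princeton
University Press, 1992)
\item[{[13]}] M.Sato and T.Kimura, Nagoya Math. J. {\bf 65} (1977) 1, \S4 and \S7
\item[{[14]}] T.Kimura, Introduction to Prehomogeneous Vector Spaces (American Mathematical
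Society, 2003), Ch.~2; F.Servedio, Pacific J. Math. {\bf 72} (1977), no.~2
\item[{[15]}] L.Bedulli and A.Gori, math/0604169; L.Biliotti, math/0605591
\item[{[16]}] L.Alvarez-Gaum\'e and E.Witten, Nucl. Phys. {\bf B234} (1984) 269;
W.Fischler, H.P.Nilles, J.Polchinski, S.Raby and L.Susskind, Phys. Rev. Lett. {\bf 47} (1981)
757
\item[{[17]}] P.Bin\'etruy and P.Ramond, Phys. Lett. {\bf B350} (1995) 49
\item[{[18]}] G.Kempf and L.Ness, Lecture Notes in Math. {\bf 732} (1979) 233;
F.Buccella, J.P.Derendinger, S.Ferrara and C.A.Savoy, Phys. Lett. {\bf 115B} (1982) 375
\item[{[19]}] T.Kimura, J. Algebra {\bf 83} (1983) 72; W.Globke, arXiv:1610.07005
\end{description}

\end{document}
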